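\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{top}}
\newcommand{\sR}{\mathsf{right}}
\newcommand{\sB}{\mathsf{bot}}
\newcommand{\sL}{\mathsf{left}}
\newcommand{\wrd}[1]{\langle #1\rangle}
\newcommand{\settle}{\mathtt{settle}}

\title{Loopless generation of pattern-avoiding rectangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rectangulation is a partition of a rectangle into smaller rectangles, no four of which share a point.
Merino and M\"utze constructed a Gray code for the rectangulations with $n$ rectangles that avoid a given set of tame wall patterns.
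Their algorithms take time $\cO(n)$ per rectangulation for classes such as guillotine and 1-sided rectangulations, time $\cO(n^2)$ for several others, and up to $n$ containment tests in general.
We show that for every finite set of tame patterns, the same Gray code can be computed looplessly, i.e., in worst-case constant time per rectangulation.
The algorithm is deterministic, and its initialization time and memory are polynomial in~$n$.
For all sets formed from the eight patterns studied by Merino and M\"utze, we reduce both to~$\cO(n)$.
The general result is obtained by encoding a rectangulation as a word with non-crossing arcs, and by maintaining a partition of this word in which every part interacts with only boundedly many others.
\end{abstract}

\maketitle

\section{Introduction}

Rectangulations serve as floorplans in chip design and as layouts for cartograms.
The families that matter in these applications can often be described by forbidden configurations of walls.
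For instance, guillotine rectangulations are those without a windmill, and area-universal rectangulations are those in which no wall is met by other walls from both sides.

We are interested in listing all members of such a family with $n$ rectangles.
A listing in which consecutive objects differ by a small change is a \emph{Gray code}, and the time between two consecutive objects is the \emph{delay}.
An algorithm whose delay is $\cO(1)$ in the worst case is \emph{loopless}~\cite{Ehr73}.

Merino and M\"utze~\cite{MM23} found one Gray code that works for all families defined by \emph{tame} patterns.
These are the patterns that cannot be created by attaching a rectangle along the whole bottom or right side.
They obtained constant delay for all rectangulations and for diagonal rectangulations.
For other pattern sets, their algorithm tries the possible positions of a rectangle one by one until it finds one that creates no forbidden pattern.
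They raised the problem of improving the resulting bounds, at least on average~\cite[Remark~21 and Section~11]{MM23}.

\subsection{Our results}

We show that \emph{every} finite set of tame patterns admits a loopless algorithm (Theorem~\ref{thm:main}).
The listing is exactly the one of~\cite{MM23}, so it proceeds by minimal jumps, and it is cyclic for symmetric pattern sets.
The patterns may be of any size, they may be disconnected, and they may prescribe how the walls on the two sides of a wall interleave.
Table~\ref{tab:results} compares the bounds.

\begin{table}[h]
\small
\caption{Delay for generating pattern-avoiding rectangulations.
The patterns $P_1,\ldots,P_8$ are described in Section~\ref{sec:patterns}.
Here $f_n$ is the time for an unrestricted jump and $t_n$ is the time for a containment test.
The last column bounds the initialization time and memory of our algorithms.}
\label{tab:results}
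\begin{tabular}{|p{58mm}|l|l|l|}
\hline
Forbidden patterns & \cite[Thms.~17, 19]{MM23} & This paper & Init./memory \\ \hline
any subset of $\{P_1,\ldots,P_6\}$, e.g., guillotine, slicing, 1-sided, aspect-ratio-universal & $\cO(n)$ & $\cO(1)$, Thm.~\ref{thm:eight} & $\cO(n)$ \\ \hline
any subset of $\{P_1,\ldots,P_8\}$ & $\cO(n^2)$ & $\cO(1)$, Thm.~\ref{thm:eight} & $\cO(n)$ \\ \hline
any finite set of tame patterns & $\cO(n(f_n+t_n))$ & $\cO(1)$, Thm.~\ref{thm:main} & $n^{\cO(1)}$ \\ \hline
\end{tabular}
\end{table}

The general algorithm uses polynomial tables whose exponent depends on the patterns and is very large.
We do not obtain linear memory in this generality.
For the 256 sets formed from the eight patterns of~\cite{MM23}, we give a second, elementary algorithm that is loopless with linear initialization time and memory (Theorem~\ref{thm:eight}).

Here is the idea of the general algorithm.
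Rectangulations are built by inserting one rectangle at a time.
If $h$ insertions remain, then there are at least $2^h$ completions, so we may spend time $2^{h/2}$.
When $h$ is a large multiple of $\log n$, this allows us to write the current rectangulation as a word and to tabulate information about all bounded tuples of its factors.
The remaining insertions cut this word into $\cO(\log n)$ blocks and rearrange them.
If every block is linked to only boundedly many others, then $\cO(\log n)$ bits determine which insertions are allowed, and one table lookup finds them.

The difficulty is to keep the number of links bounded.
Repairing one block can overload another, and so on.
An amortized bound along a sequence of insertions does not help, as the expensive repair might come last in every sequence.
We use planarity to show that the overload travels along a single path, and we use the time available early on to keep overloaded blocks far apart.

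\subsection{Related work}

The Gray code of~\cite{MM23} comes from the zigzag framework of Hartung, Hoang, M\"utze and Williams~\cite{HHMW22}.
Without forbidden patterns, Nakano~\cite{Nak01} achieved constant amortized time, and Yoshii, Chigira, Yamanaka and Nakano~\cite{YCYN06} gave a loopless algorithm for a different ordering; see also \cite[Remark~13]{MM23}.
Later work on patterns in rectangulations has concentrated on counting and bijections.
Asinowski and Banderier~\cite{AB24} proved several enumerative conjectures from~\cite{MM23}, Asinowski and Polley~\cite{AP25} began a systematic treatment of small patterns, and Sano~\cite{San25} studied growth rates.
We are not aware of any earlier improvement of the delays in Table~\ref{tab:results}.

We borrow several techniques.
Turning amortized into worst-case delay by an output queue is due to Uno~\cite{Uno03}, who also developed the method of charging a node to its descendants~\cite{Uno14}.
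Partitions in which each part interacts with few others underlie the pattern matching algorithm of Guillemot and Marx~\cite{GM14} and the theory of twin-width~\cite{BKTW22}.
Our local profiles are an existential version of the local types of Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk~\cite{GPPT22}.
Splitting overloaded blocks resembles fractional cascading~\cite{CG86} and the pebble games used to de-amortize node splitting~\cite{DR91,Bro96}.
Two-page drawings similar to our words appear in~\cite{FFNO11}, and tabulating all short states is the classical `four Russians' method.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} collects definitions and the results we need from~\cite{MM23}.
In Section~\ref{sec:algo} we state the two theorems and reduce them to a tree traversal.
Section~\ref{sec:words} introduces the encoding by words, and Section~\ref{sec:blocks} shows how to maintain the partition into blocks.
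The theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:eight}.
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Rectangulations and insertion}

Let $\cR_n$ be the set of rectangulations with $n$ rectangles, up to the equivalence that preserves horizontal and vertical adjacencies between rectangles.
A \emph{wall} is a maximal interior line segment formed by sides of rectangles.
The walls and the four outer sides $\sT,\sR,\sB,\sL$ are the \emph{segments}.
The \emph{start} of a wall is its left or top endpoint, and its \emph{end} is the other endpoint.
Each of them lies in the interior of a perpendicular segment, on which it forms a \emph{start contact} or an \emph{end contact}, respectively.
The contacts divide a segment into \emph{edges}.
The segment on which a wall starts is its \emph{origin}.
A wall is \emph{open} if it ends on $\sB$ or~$\sR$, and \emph{closed} otherwise.
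The sides $\sL$ and $\sT$ also count as open.

An edge $q$ of an open vertical segment $x$ is an \emph{insertion point} if $x$ has no start contact below~$q$.
\emph{Inserting at $q$} adds a horizontal wall $w$ from $q$ to~$\sR$ and shortens all open vertical walls to the right of $x$ so that they end on~$w$.
Insertion points and insertions on horizontal segments are defined by reflection at the \emph{main diagonal}, which joins the top-left and bottom-right corners.

The \emph{insertion order} lists the open vertical segments from left to right, with the insertion points of each from bottom to top.
It continues with the open horizontal segments from bottom to top, with the insertion points of each from left to right.
The results of inserting into $R$ are $c_1(R),\ldots,c_\nu(R)$, in this order.
Thus $c_1$ and $c_\nu$ attach a rectangle along the whole bottom and right side, respectively.

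Every rectangulation arises from the single rectangle $\square$ by a unique sequence of insertions \cite[Lemma~2]{MM23}, so the rectangulations form a tree with root~$\square$.
We write $x<x'$ if the wall $x$ is inserted before~$x'$, and we put $\sL$ and $\sT$ before all walls.
An insertion on $x$ closes precisely the open walls $x'>x$ that are parallel to~$x$.

\subsection{Zigzag classes}

A \emph{zigzag class} $\cC$ is a subtree with root $\square$ that contains $c_1(R)$ and $c_\nu(R)$ for all $R\in\cC$.
An edge of $R\in\cC$ is \emph{valid} if it is an insertion point and inserting at it gives a member of~$\cC$.
Put $\cC_n:=\cC\cap\cR_n$.
Once $n$ is fixed, we regard the members of $\cC_n$ as the leaves of the tree, and a node with $n-h$ rectangles has \emph{height}~$h$.
Such a node has at least $2^h$ leaves below it.

The \emph{zigzag traversal} is the depth-first traversal in which the successive nodes of each level list their children alternately against and along the insertion order, beginning with the former.
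Let $J(\cC_n)$ be the resulting sequence of leaves.
Two rectangulations differ in a \emph{jump} if they arise from a common ancestor by two different insertions, followed by one and the same sequence of operations $c_1$ and~$c_\nu$.
The jump is \emph{minimal} if no valid edge lies between the two insertion points.
By \cite[Thm.~5 and Section~3.4]{MM23}, consecutive entries of $J(\cC_n)$ differ in a minimal jump.
If $\cC$ is invariant under reflection at the main diagonal, then so do the last and the first entry.

\subsection{Patterns}
\label{sec:patterns}

A \emph{pattern} $P$ is a nonempty finite configuration of horizontal and vertical walls.
It prescribes that certain walls start or end on certain others, and it prescribes the order of these contacts along each wall.
A rectangulation \emph{contains} $P$ if the walls of $P$ can be mapped injectively to its walls so that directions, contacts and their order are preserved.
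The pattern is \emph{tame} if $c_1(R)$ and $c_\nu(R)$ avoid it whenever $R$ does.
For a set $\cP$ of tame patterns, the rectangulations avoiding $\cP$ form a zigzag class $\cR(\cP)$ \cite[Thm.~7]{MM23}, whose $n$th level we denote by $\cR_n(\cP)$.

The following eight tame patterns are studied in~\cite{MM23}.
The pattern $P_1$ is the clockwise windmill.
The pattern $P_3$ is a vertical wall with an end contact below a start contact, and $P_5$ is one with an end contact above a start contact.
The pattern $P_7$ consists of a vertical wall with an end contact to the left of a vertical wall with a start contact.
The patterns $P_2,P_4,P_6,P_8$ are the reflections of $P_1,P_3,P_5,P_7$.
Guillotine rectangulations avoid $P_1,P_2$, diagonal ones avoid $P_3,P_4$, and 1-sided ones avoid $P_3,\ldots,P_6$.

Containment of $P_7$ and $P_8$ also involves the relative position of the two components (see~\cite{AB24}), and we admit these two as patterns with that meaning.
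All we need about the eight patterns are the following tests and their reflections.

\begin{lemma}[{\cite[Section~7.3]{MM23}}]
\label{lem:tests}
Let $R$ avoid $P_i$, where $i\in\{1,3,5,7\}$.
An insertion on $\sL$ or on a horizontal segment does not create~$P_i$.
An insertion at an edge $q$ of a vertical wall $x$ creates $P_i$ if and only if the corresponding condition holds in~$R$:
\begin{itemize}[leftmargin=12mm]
\item[$P_1$:] the origin of $x$ ends on an open wall;
\item[$P_3$:] $x$ has an end contact below $q$;
\item[$P_5$:] $x$ has an end contact above $q$;
\item[$P_7$:] there is a vertical wall $z$ with an end contact such that either $z$ is open and $z<x$, or $z$ ends on a wall that ends on~$x$.
\end{itemize}
\end{lemma}

\subsection{Data structure}

We work on a RAM with words of $\Theta(\log n)$ bits, and all hidden constants may depend on the patterns.
The vertices of a rectangulation are the four corners and the start and end of its $i$th wall, for $i=1,\ldots,n-1$.
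Each vertex stores pointers to its neighbors in the four directions.
The representation in~\cite{MM23} also has pointers from edges to rectangles and walls.
We omit these, as one jump may change linearly many of them; they can be recovered in linear time.

\begin{lemma}
\label{lem:pointers}
An insertion takes time $\cO(1)$, given the insertion point and the endpoints of its segment.
Two rectangulations that differ in a jump differ in $\cO(1)$ pointers.
\end{lemma}

\begin{proof}
An insertion at an edge $q$ of a vertical segment $x$ creates two vertices.
The only other vertices affected are the endpoints of~$q$, the lower endpoint of $x$ and its right neighbor, and the bottom-right corner and its two neighbors.
The horizontal case is symmetric.
Hence two siblings differ in $\cO(1)$ pointers.
The operation $c_1$ renames the two bottom corners and attaches two new corners to them, independently of the rest of the rectangulation.
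Applying it to two rectangulations therefore does not change the number of pointers in which they differ.
The same holds for~$c_\nu$.
\end{proof}

\section{The basic algorithm}
\label{sec:algo}

\begin{theorem}
\label{thm:main}
For every finite set $\cP$ of tame patterns, there is a deterministic algorithm that generates the Gray code $J(\cR_n(\cP))$ with worst-case delay~$\cO(1)$.
Its initialization time and memory are polynomial in~$n$.
\end{theorem}

\begin{theorem}
\label{thm:eight}
For every $\cP\subseteq\{P_1,\ldots,P_8\}$, the Gray code $J(\cR_n(\cP))$ can be generated with worst-case delay~$\cO(1)$, and with initialization time and memory~$\cO(n)$.
\end{theorem}

Both theorems also cover pattern avoidance among diagonal rectangulations, by adding $P_3$ and $P_4$ to~$\cP$.
Their proofs are given in Sections~\ref{sec:proof} and~\ref{sec:eight}.

In both cases we run the zigzag traversal ahead of the output.
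The traversal works on its own copy of the rectangulation and keeps a list of the pointers it has modified since the previous leaf.
At each leaf it appends to a queue one entry, consisting of those pointers whose value has changed.
By Lemma~\ref{lem:pointers} this entry has size~$\cO(1)$.
The parameters $T$ and $\alpha$ below are specified in Lemma~\ref{lem:queue} and its proof.

\begin{mdframed}
\textbf{Algorithm Q} \textit{(Traversal with a queue).}
The queue is \emph{full} if it has $T+2$ entries.
\begin{enumerate}[label=\textbf{Q\arabic*.},leftmargin=9mm,noitemsep]
\item{} [Initialize] Run the traversal to its first leaf and copy this leaf to~$R$.
Continue until the queue is full or the traversal ends.
\item{} [Visit] Visit $R$.
\item{} [Jump] Terminate if the queue is empty.
Otherwise remove its first entry and apply it to~$R$.
\item{} [Refill] Continue the traversal for $\alpha$ time units, stopping early if the queue is full or the traversal ends.
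Go back to~Q2.
\end{enumerate}
\end{mdframed}

\begin{lemma}
\label{lem:queue}
Suppose that the zigzag traversal of $\cC$ can find and enter each node of height $h$, and also return from it, in time $\tau(h)\geq 1$, where $\sum_{h<n}\tau(h)/2^h=\cO(1)$.
Let $T\geq\sum_{h<n}\tau(h)$ be an integer.
Then Algorithm~Q generates $J(\cC_n)$ looplessly, with $\cO(T)$ initialization time and memory in addition to what the traversal requires.
\end{lemma}

\begin{proof}
Between two leaves that are $N$ positions apart, at most $N/2^h+1$ nodes of height $h$ are entered, and at most that many are left.
Hence there is a constant $\alpha$ such that the traversal advances by any $N$ leaves within time $\alpha(N+T)$.
In particular, step~Q1 takes time~$\cO(T)$.

It remains to check that the queue does not run empty before the traversal ends.
Suppose that $N$ entries have been removed since the queue was last full.
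In the meantime the traversal has run for at least $\alpha(N-1)$ time units, so it has added at least $N-1-T$ entries.
Thus at least $(T+2)-N+(N-1-T)=1$ entry is left.
\end{proof}

\begin{remark}
The symmetry assumption for obtaining a cyclic listing cannot be dropped, whichever jumps are used.
The set $\cR_4(\{P_3\})$ has $23$ members, each with at least three children in the class.
A child other than the first and last has jumps only to its siblings.
A cyclic listing of $\cR_5(\{P_3\})$ would thus traverse each of the 23 sibling families in one piece, from $c_1$ to $c_\nu$ or vice versa.
Jumps between families join $c_1$ to $c_1$ or $c_\nu$ to $c_\nu$, so the number of families would be even.
\end{remark}

\section{Encoding rectangulations as words}
\label{sec:words}

\subsection{Words and arcs}

For a segment $x$, let $\wrd{x}$ be the word consisting of an opening bracket, the edges and contacts of $x$ from left to right or from bottom to top, and a closing bracket.
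Its letters are called \emph{atoms}, and the brackets of a wall represent its two endpoints.
The \emph{label} of an atom states the direction of its segment, and whether it is an edge, a start contact, an end contact, an opening bracket or a closing bracket.
The brackets of the four sides also carry the name of their side.

There are three kinds of \emph{arcs} between atoms.
A \emph{bracket arc} joins the two brackets of a segment.
A \emph{start arc} joins the bracket representing the start of a wall to the corresponding contact, and \emph{end arcs} are defined likewise.

The word $\omega(R)$ is a concatenation of the words $\wrd{x}$ of all segments of~$R$, defined as follows.
We put $\omega(\square):=\wrd{\sT}\wrd{\sR}\wrd{\sB}\wrd{\sL}$.
Inserting a wall $w$ at an edge $q$ of a vertical segment $x$ makes three changes.
\begin{enumerate}[label=(E\arabic*),leftmargin=11mm]
\item A new start contact and a new edge are placed directly after~$q$.
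\item A new edge and a new end contact are placed directly after the opening bracket of~$\sR$.
\item The atoms of $\wrd{\sB}$ strictly between the contact where $x$ ends and the closing bracket are replaced by a new edge.
The removed atoms are enclosed in two new brackets to form~$\wrd{w}$, which is placed directly before~$\wrd{x}$.
If $x=\sL$, we instead remove all atoms between the brackets of~$\sB$, and we place $\wrd{w}$ directly before~$\wrd{\sB}$.
\end{enumerate}
Reflection at the main diagonal corresponds to reversing the word, and this defines the changes for horizontal segments.
The word always begins with $\wrd{\sT}\wrd{\sR}$ and ends with $\wrd{\sB}\wrd{\sL}$.
An insertion does not alter the labels of existing atoms or the arcs between them, and every new arc joins two new atoms.

\begin{lemma}
\label{lem:noncrossing}
No two arcs of the same kind cross in $\omega(R)$.
Moreover, the open segments of each direction appear in $\omega(R)$ in the reverse of the insertion order, while the insertion points on each segment appear in the insertion order.
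\end{lemma}

\begin{proof}
Bracket arcs span disjoint factors.
For the other kinds we use induction, and by symmetry we consider an insertion as in (E1)--(E3).

The moved atoms have no start arcs.
The new start arc spans only atoms of~$\wrd{w}$, possibly $\wrd{\sB}$, and the part of $\wrd{x}$ up to~$q$.
None of these atoms has a start arc, as $q$ is an insertion point.

Let $\pi$ be the position at which $\wrd{w}$ is placed.
We claim that the end arcs passing over $\pi$ are exactly those whose right endpoint is moved.
For $x=\sL$ this holds because $\sL$ has no end contacts.
Otherwise, the end arc of $x$ joins the atom directly after $\pi$ to a contact of~$\sB$.
By induction, another end arc passes over $\pi$ if and only if it encloses this arc, i.e., if and only if it leads to a later contact of~$\sB$.
This proves the claim.

Moving these right endpoints to $\pi$ in the same order creates no crossing.
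Afterwards no end arc passes over the closing bracket of~$w$, and none has an endpoint before the new contact of~$\sR$.
Hence the new end arc, which joins these two atoms, crosses no other end arc.

The end arcs of the open vertical walls all lead to $\wrd{\sB}$ and are therefore nested.
So these walls appear from right to left, followed by~$\sL$.
Symmetrically, $\sT$ is followed by the open horizontal walls from top to bottom.
The last assertion holds by the definition of~$\wrd{x}$.
\end{proof}

\subsection{Local classes}

The \emph{type} of a tuple of atoms consists of their labels, their order and coincidences in the word, and the arcs between them.
For fixed~$t$, the \emph{profile} of an atom $a$ is the set of types of all $t$-tuples with first entry~$a$.
The number of possible profiles is bounded in terms of~$t$.
A zigzag class is \emph{local} if, for some~$t$, the validity of an edge is a function of its profile.
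This function does not depend on~$n$, and we treat it as part of the algorithm.

\begin{lemma}
\label{lem:local}
For every finite set $\cP$ of tame patterns, the class $\cR(\cP)$ is local.
\end{lemma}

\begin{proof}
Call a property of an edge $q$ \emph{existential} if it says that $q$ extends to a tuple whose type belongs to a fixed finite list.
For $t$ large enough, the profile determines any given Boolean combination of existential properties.

An atom belongs to a segment if and only if it lies between the two ends of the corresponding bracket arc.
Hence lying on an open vertical segment is existential, and so is having a start contact below on the same segment.
Together with the reflected properties, this shows that the profile determines whether $q$ is an insertion point.
The conditions in Lemma~\ref{lem:tests} are existential for the same reason.

Now let $P$ be any other pattern and let $q$ be an insertion point on a segment~$x$, vertical say.
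An occurrence of $P$ after inserting at $q$ is witnessed by the type of a bounded tuple in the new word, consisting of the brackets and contacts involved.
Take the atoms of this tuple that were present before the insertion.
Add to them $q$, the brackets of $x$, $\sB$ and~$\sR$, and the contact where $x$ ends, if there is one.
By (E1)--(E3), the type of this tuple in the old word determines the type of the witness in the new word.
Creating $P$ is thus an existential property of the insertion point~$q$.
\end{proof}

\section{Partitions of bounded degree}
\label{sec:blocks}

Fix a node $R_0$ of height~$K$, and put $\omega_0:=\omega(R_0)$.
Let $R$ be a descendant of~$R_0$.
The atoms of $\omega_0$ are \emph{old}, and all other atoms of $\omega(R)$ are \emph{new}.
We maintain a partition of $\omega(R)$ into factors, called \emph{blocks}, each of which is a factor of $\omega_0$ or a single new atom.

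At $R_0$ there is one block.
To pass to a child, we first cut blocks at the at most five places where (E1)--(E3) alter the word.
Then we add seven new blocks and move one range of consecutive blocks.
We will also make additional cuts.

For each kind of arc, two distinct blocks are joined by one \emph{link} of that kind if some such arc joins them.
This defines a multigraph $G$ on the blocks, to which all degrees and distances refer.
Moving blocks does not change~$G$.
New blocks are not linked to old blocks, and they form components with at most four vertices.
Cutting a block never decreases the distance between two other blocks.

\subsection{Splitting a block}

\begin{lemma}
\label{lem:cut}
Let $I$ be a block of degree~$D$.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item If $I$ is cut anywhere, then both parts have degree at most $D+3$, and their degrees sum to at most $D+8$.
The degrees of all other blocks increase by at most~$2$ in total.
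\item If $51\leq D\leq 55$, then $I$ can be cut so that both parts have degree between $10$ and~$50$, and the degrees of all other blocks increase by at most~$1$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a kind of arc.
Consider the atoms of $I$ whose arc of this kind leaves~$I$, and group them by the block to which the arc leads.
By Lemma~\ref{lem:noncrossing}, the groups occur one after the other in~$I$.
A cut thus divides at most one group, and so it duplicates at most one link of this kind.
It may also create one link of this kind between the two parts.
At most one bracket arc leaves $I$ in each direction, so there are at most two bracket links and neither is duplicated.
Altogether at most two links are duplicated and at most three join the two parts, which proves~(a).

For~(b), note that $I$ has at least 25 start links or at least 25 end links.
Cut between two groups of that kind, leaving at least 12 groups on either side.
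Then only a link of the other kind can be duplicated, and both degrees lie between $12$ and $D-12+3\leq 46$.
\end{proof}

We call the cut in~(b) the \emph{split} of~$I$.
The \emph{potential} of a block $I$ is $\max\{\deg I-10,0\}$.
Any cut increases the total potential by~$\cO(1)$.
After a split, the two parts have combined potential at most $D+8-20$, which is 2 less than the potential of~$I$.
Hence every split decreases the total potential.

\subsection{Keeping heavy blocks apart}

A block is \emph{heavy} if its degree exceeds~50.
We tolerate heavy blocks of degree~51 if they are far enough from each other.
Fix $\varepsilon>0$, and put
\[
A:=\lceil 18/\varepsilon\rceil,\qquad g(h):=1+\lfloor h/A\rfloor .
\]
A heavy block may carry an integer \emph{stamp}, which it loses when it is cut or its degree increases.
When passing to a node of height~$h$, we follow each of the five cuts by calls $\settle(X,h)$ on unstamped heavy blocks~$X$, until none is left.

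\begin{mdframed}
\textbf{Function} $\settle(X,h)$ \textit{(Remove or isolate a heavy block).}
\begin{enumerate}[label=\textbf{S\arabic*.},leftmargin=9mm,noitemsep]
\item{} [Test] If $X$ has degree 51 and no other heavy block is within distance $g(h)$ of~$X$, give $X$ the stamp $h$ and return.
\item{} [Split] Split $X$.
If this increases the degree of another block and that block is now heavy, let $X$ be that block and go back to~S1.
Otherwise return.
\end{enumerate}
\end{mdframed}

\begin{lemma}
\label{lem:settle}
All degrees are at most $55$ at all times, and there are always $\cO(K)$ blocks.
Passing to a node of height $h$ requires $\cO(2^{\varepsilon h})$ cuts, and the tests in line~S1 take total time $\cO(2^{\varepsilon h})$.
\end{lemma}

\begin{proof}
Before each of the five cuts, all heavy blocks are stamped and have degree~51.
By Lemma~\ref{lem:cut}(a), the cut leaves at most four unstamped heavy blocks, and all degrees are at most~54.
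By Lemma~\ref{lem:cut}(b), during a call of $\settle$ the current block $X$ has degree at most~55, and every other heavy block was heavy at the start of the call and has not been touched since.
In particular, each call decreases the number of unstamped heavy blocks.
So there are at most 20 calls for each insertion, and at most 20 blocks carry any given stamp.

The total potential is initially~0.
It increases by $\cO(1)$ per insertion and decreases with every split.
Thus there are $\cO(K)$ splits on the path from $R_0$ to any descendant, and hence $\cO(K)$ blocks.

Heights decrease along this path, and distances between uncut blocks do not decrease.
Line~S1 therefore guarantees that
\begin{equation}
\label{eq:far}
\text{two blocks with stamps $h_1\leq h_2$ are at distance more than $g(h_1)$.}
\end{equation}

Now consider one call $\settle(X,h)$, and let $G_0$ be the graph at its start.
Let $X_1,\ldots,X_L$ be the blocks that it splits, and let $Y_i$ be the block of $G_0$ containing~$X_i$.
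Consecutive blocks $Y_i,Y_{i+1}$ are equal or linked.
We say that an index $i$ is \emph{near} a block of $G_0$ if $Y_i$ is within distance $g(h)$ of it in~$G_0$.

Every index $i$ is near a heavy block of~$G_0$.
This is clear for $i=1$.
For $i>1$, the test in line~S1 failed.
Either another heavy block is within distance $g(h)$ of~$X_i$, or $X_i$ has degree at least~52 and so was heavy before its degree last increased.
In both cases the heavy block in question is a heavy block of~$G_0$.

Next we show that each block $Y$ of $G_0$ occurs at most 50 times among $Y_1,\ldots,Y_L$.
Suppose it occurs $p$ times, and consider the combined potential of the blocks contained in~$Y$.
This is initially at most~44.
Each of the $p$ splits inside $Y$ lowers it by at least~2, if we count the increase at a neighboring block separately.
Such an increase by~1 inside $Y$ is followed by a split inside~$Y$, unless it is the last increase of the call.
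Hence $0\leq 44-2p+(p+1)$, and $p\leq 45$.
It follows that at most
\[
\beta:=50\cdot 56^{g(h)}
\]
indices are near any one block of~$G_0$.

Put $H:=4A\beta$.
Call a heavy block of $G_0$ \emph{senior} if it has a stamp of at least~$H$, and \emph{junior} otherwise.
There are at most $20H+4$ junior blocks.
By~\eqref{eq:far}, senior blocks are at pairwise distance more than $g(H)>4\beta$.
On the other hand, if two blocks are each near one of $2\beta$ consecutive indices, then their distance is less than $2\beta+2g(h)\leq 4\beta$.
So among any $2\beta$ consecutive indices, at most $\beta$ are near a senior block, and at least $\beta$ are near a junior block.
As at most $(20H+4)\beta$ indices in total are near junior blocks, we obtain
\[
L\leq 2\beta(20H+5)=\cO(\beta^2).
\]
Each test in line~S1 is a search of depth $g(h)$ and takes time~$\cO(\beta)$.
Finally, $56<2^6$ gives $\beta^3=\cO(2^{18h/A})=\cO(2^{\varepsilon h})$.
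\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We prove the theorem for an arbitrary local zigzag class~$\cC$, which suffices by Lemma~\ref{lem:local}.
Let $t$ be the tuple length used for its profiles.
We keep the notation of Section~\ref{sec:blocks}.

\subsection{Records and plans}

For a block $I$, let $U(I)$ be the set of blocks within distance $t$ of~$I$.
It has bounded size by Lemma~\ref{lem:settle}.
The \emph{local type} of a tuple of atoms from these blocks states the block and label of each entry, the arcs between entries, and the order and coincidences of entries \emph{in the same block}.
The \emph{local profile} of an atom $a\in I$ is the set of local types of all such $t$-tuples with first entry~$a$.

We divide $I$ into three \emph{zones}: the atoms before its first bracket, the atoms after its last bracket, and the rest.
A block without brackets is a single zone.
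The \emph{record} of $I$ states, for each zone, which local profiles occur in it.
Given a numbering of~$U(I)$, a record takes $\cO(1)$ bits.
Records do not depend on the order of the blocks.

The \emph{state} at a node $R$ consists of the order of the blocks, the links and the records.
For a zone $Z$ and a set $F$ of local profiles, let $\Lambda(Z,F)$ be the list of all edges in $Z$ whose local profile is in~$F$.
We sort it by taking the segments in reverse word order, and the edges of each segment in word order.
A \emph{plan} is a sequence of pairs $(Z,F)$ whose lists are nonempty and whose concatenation is the list of all valid edges of $R$ in insertion order.
With each pair, the plan also names the nearest block on either side of the block of $Z$ that contains a bracket, if there is one.

\begin{lemma}
\label{lem:plan}
A plan can be computed from the state alone, in time polynomial in the number of blocks.
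\end{lemma}

\begin{proof}
We first compute the profile of an atom $a\in I$ from its local profile and the state.
Go through all $t$-tuples of blocks $(I_1,\ldots,I_t)$ with $I_1=I$, and consider the tuples of atoms with $a_1=a$ and $a_i\in I_i$.
Join two indices if their blocks are equal or linked, and form the connected components.
Entries in different components lie in distinct unlinked blocks.
No arc joins them, and their order is the order of their blocks.
So the type of the tuple is determined by the local types of its components and the order of the blocks, and the components can be chosen independently.

The blocks of a component containing the index $i$ all belong to~$U(I_i)$.
After padding with repeated entries, its possible local types can be read from the record of~$I_i$.
For the component of the index~1, we read them from the local profile of $a$ instead.
This gives the profile of~$a$, and hence tells us whether $a$ is a valid edge.

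For each zone $Z$ and each of the two directions, let $F$ consist of those local profiles occurring in $Z$ that belong to valid edges of this direction.
We discard the pairs with $F=\emptyset$.
The edges of a zone either lie on one segment, or they are all the edges of some consecutive segments of the word.
By Lemma~\ref{lem:noncrossing}, each list $\Lambda(Z,F)$ is therefore a contiguous part of the list of valid edges, sorted correctly.

To order the pairs, we put the vertical ones first.
Within each direction, two zones are taken in word order if they lie on the same segment, and in reverse order otherwise.
The records show which blocks contain brackets.
This determines which zones lie on the same segment, and it also gives the blocks that the plan has to name.
\end{proof}

\subsection{Updating the state}

Anything that depends only on a bounded number of factors of $\omega_0$ and on $\cO(1)$ further bits has polynomially many possible arguments.
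At the node $R_0$ we can therefore tabulate the following in polynomial time:
\begin{itemize}[leftmargin=6mm]
\item the links between two disjoint factors;
\item the position of the split of a factor, given its linked factors;
\item the record of a factor $I$, and all its lists $\Lambda(Z,F)$ as arrays, given the factors in~$U(I)$;
\item the first and last bracket of a factor, and the arcs at each atom.
\end{itemize}
For new blocks the same data are computed directly in constant time.

We store the blocks in a doubly linked list, each with its links, its stamp, the numbered set $U(I)$ and its record.
Cutting a block affects only the $\cO(1)$ blocks within distance $t$ of it.
With the tables, a cut thus takes time $\cO(1)$.

Suppose that we pass to the child given by an edge $q$ from a list $\Lambda(Z,F)$ of the plan.
Each bracket of the segment $x$ of $q$ is the nearest bracket on one side of~$q$.
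It lies in the block of $q$ or in one of the two blocks named by the plan, and the tables find it.
The contact where $x$ ends is joined to one of these brackets by an arc, so it lies in the same block or in a linked block.
We also keep track of the blocks containing the brackets of the four sides.
Hence the five places to be cut are found in constant time, and we can follow these $\cO(1)$ atoms through all subsequent cuts.
Finally, we keep $\omega(R)$ as a doubly linked list of atoms, which provides the vertices needed for Lemma~\ref{lem:pointers}.

By Lemma~\ref{lem:settle}, the state at a node of height $h<K$ is thus obtained from that of its parent in time $\cO(2^{\varepsilon h})$.
All modifications are logged, and they are undone within the same time when the traversal returns.
Given the plan of a node, its next child in either direction is found in time~$\cO(1)$.

\subsection{Encoding the state}

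Computing a plan by Lemma~\ref{lem:plan} is too slow near the leaves.
There we look it up, using the following encoding.

\begin{lemma}
\label{lem:code}
If the blocks are numbered in word order, then the state can be encoded by $\cO(K)$ bits.
Encoding and decoding take time polynomial in~$K$.
\end{lemma}

\begin{proof}
There are $\cO(K)$ blocks.
By Lemma~\ref{lem:noncrossing}, the links of one kind form a non-crossing simple graph on the ordered blocks.
Such a graph can be reconstructed with a stack from the numbers of left and right neighbors of each block, and these numbers are bounded.
The links determine each set~$U(I)$.
If we number its members in word order, then the record of $I$ takes $\cO(1)$ bits.
\end{proof}

Fix a height $\ell<K$.
At each node of height~$\ell$ we renumber the blocks in word order and compute this encoding.
Below that node, each block created receives the next free number, and we append to the encoding a description of every change to the state.
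A cut or an insertion changes $\cO(1)$ blocks, links and records, and it moves at most one range of blocks.
So it is described by $\cO(\log K)$ bits.
By Lemma~\ref{lem:settle}, the state at every node of height at most $\ell$ is then given by a bit string of length
\begin{equation}
\label{eq:length}
\cO\Big(K+\log K\sum_{h<\ell}2^{\varepsilon h}\Big)=\cO\big(K+2^{\varepsilon\ell}\log K\big).
\end{equation}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $b\geq 1$ such that time $\cO(n^b)$ suffices to compute all profiles of a rectangulation by brute force and to build the tables for a node~$R_0$.
Choose $a\geq 1$ such that the computations in Lemmas~\ref{lem:plan} and~\ref{lem:code} take time $\cO(K^a)$.
Both exponents depend only on~$t$.
With binary logarithms, put
\[
K:=\lceil 2b\log n\rceil,\qquad \ell:=\lceil 2a\log K\rceil,\qquad \varepsilon:=1/(4a).
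\]
We may assume that $n$ is large enough so that $\ell<K<n$.

We have $2^{\varepsilon\ell}=\cO(\sqrt K)$, so the strings in~\eqref{eq:length} have length $\cO(K)=\cO(\log n)$.
Each of them fits into $\cO(1)$ machine words and can be extended in constant time.
There are only $n^{\cO(1)}$ strings of this length.
During initialization we decode each of them, ignoring malformed ones, and store the plan computed by Lemma~\ref{lem:plan}.
This table is independent of $R_0$ and takes polynomial time and memory.

A node of height $h$ is now handled as follows.
\begin{itemize}[leftmargin=6mm]
\item If $h\geq K$, we find its valid edges by brute force.
If $h=K$, we also build the tables with this node as~$R_0$, and we compute its state and plan.
The time is $\cO(n^b)$.
\item If $\ell\leq h<K$, we update the state and compute the plan by Lemma~\ref{lem:plan}.
If $h=\ell$, we also compute the encoding.
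The time is $\cO(2^{\varepsilon h}+K^a)$.
\item If $h<\ell$, we update the state and its bit string, and we look up a pointer to the plan.
The time is $\cO(2^{\varepsilon h})$.
\end{itemize}
Since $n^b\leq 2^{K/2}$, $K^a\leq 2^{\ell/2}$ and $\varepsilon\leq 1/4$, the time is $\tau(h)=\cO(2^{h/2})$ in all three cases.
Hence $\sum_h\tau(h)/2^h=\cO(1)$.
Moreover, $\tau(h)$ is polynomial in $n$ for every~$h$, and we store data only for the nodes on the current root path.
The theorem follows from Lemma~\ref{lem:queue}.
\end{proof}

\section{Proof of Theorem~\ref{thm:eight}}
\label{sec:eight}

For the eight patterns, no tables are needed.
We begin by simplifying the test for windmills.

\begin{lemma}
\label{lem:windmill}
Let $R$ avoid $P_1$, and let $x$ be an open vertical wall of~$R$.
An insertion on $x$ creates $P_1$ if and only if the origin of $x$ is closed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tests}, it suffices to show that if the origin $y$ of an open vertical wall $x$ is closed, then the wall $z$ on which $y$ ends is open.
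We use induction along the insertions.
The claim holds directly after $z$ is inserted.
Suppose that a later insertion, on a wall~$x'$, closes $z$ but not~$x$.
Then $x\leq x'<z$.
As $y$ remained open when $x'$ was inserted, the origin $y'$ of $x'$ satisfies $y\leq y'<z$.
Inserting $z$ closed~$y$, so afterwards $y'$ was closed as well.
By induction $y'$ ends on an open wall just before the insertion on~$x'$, so this insertion creates~$P_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
We implement the zigzag traversal with $\tau(h)=\cO(1)$ and $\cO(n)$ memory, and then apply Lemma~\ref{lem:queue} with $T=\cO(n)$.
We describe the data for vertical walls; those for horizontal walls are obtained by reflection.

\emph{Valid edges.}
Call a segment \emph{active} if it has a valid edge.
The sides $\sL$ and $\sT$ are always active and have one insertion point each.
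By Lemmas~\ref{lem:tests} and~\ref{lem:windmill}, an open vertical wall $x$ is active unless one of the following holds:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $P_1\in\cP$ and the origin of $x$ is closed;
\item $P_3,P_5\in\cP$ and $x$ has an end contact;
\item $P_7\in\cP$ and $x$ satisfies the condition for $P_7$ in Lemma~\ref{lem:tests}.
\end{enumerate}
If $x$ is active, then its valid edges are its lowest insertion point if $P_3\in\cP$, its highest one if $P_5\in\cP$, and all its insertion points if neither is in~$\cP$.
We store the highest insertion point of~$x$, which changes only by insertions on~$x$.
The valid edges of $x$ can then be scanned in either direction in constant time per edge.

\emph{Conditions (ii) and (iii).}
These do not change while $x$ is open, so we evaluate them when $x$ is inserted.
Call a wall \emph{marked} if it has an end contact, and \emph{loaded} if a marked wall ends on it.
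For an open segment~$s$, let $\mu(s)$ and $\lambda(s)$ be the numbers of marked and loaded open walls $s'\leq s$ parallel to~$s$.
These numbers are constant while $s$ is open.

Let $x^*$ and $y^*$ be the last open vertical and horizontal segment, and suppose that a vertical wall $x$ is inserted on~$y$.
Then $x$ is marked if and only if $y\neq y^*$, and it is loaded if and only if $\mu(y^*)>\mu(y)$.
It satisfies the condition for $P_7$ if and only if $\mu(x^*)>0$ or $\lambda(y^*)>\lambda(y)$.
The values $\mu(x)$ and $\lambda(x)$ follow from those of~$x^*$, and the new last open segments are $x$ and~$y$.
All this takes constant time.

\emph{Active segments.}
We keep the active segments of each direction in increasing order on a stack, stored as an array.
Inserting a vertical wall $x$ on $y$ truncates the horizontal stack after~$y$.
If $P_1\in\cP$, it also removes all walls with origin greater than $y$ from the vertical stack.
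Finally, $x$ is pushed unless (ii) or (iii) holds.
It remains to perform the removal in constant time.

So let $P_1\in\cP$.
The origins of the active vertical walls are then open.
They are non-decreasing along the stack, as inserting a wall closes all open walls that are parallel to its origin and greater than it.
The walls to be removed therefore form a suffix of the stack.

These origins are also active.
Indeed, the origin $y$ of an open wall $x$ was active when $x$ was inserted.
While it stays open, $y$ can become inactive only by the reflection of~(i), i.e., by an insertion that closes its own origin.
Such an insertion would close $x$ as well.

Divide the vertical stack into \emph{groups} with a common origin, where $\sL$ belongs to the group of~$\sT$.
We store the first and last position of each group.
A push, or a truncation after a given segment, changes these data only for the last remaining group.
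While the traversal scans the active horizontal segments $y$ of a node, it keeps a pointer to the last active vertical segment with origin at most~$y$.
Depending on the direction of the scan, this pointer starts at the top of the stack or at the end of the first group.
As all origins are active, it moves over at most one group whenever $y$ advances.
The removal is then a truncation at this pointer.

Thus the next child is found in constant time, and entering it changes $\cO(1)$ memory cells.
We log these changes and undo them on return, which takes $\cO(n)$ memory in total.
\end{proof}

\section{Open questions}
\label{sec:open}

Can Theorem~\ref{thm:main} be achieved with linear initialization time and memory for every finite set of tame patterns?
Both the tables at height $K$ and the table of plans would have to be replaced.

Guillotine block-aligned rectangulations are generated with delay $\cO(n)$ in~\cite[Section~9]{MM23}.
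They do not form a zigzag class, and we have not treated them.
Does the method of Section~\ref{sec:eight} extend to them?

Finally, is there an analogue of Theorem~\ref{thm:main} for the pattern-avoiding permutations of~\cite{HHMW22}?
Lemma~\ref{lem:settle} depends on the fact that a split increases the degree of at most one other block.
With more than two families of non-crossing arcs, the repairs may branch.

\end{document}
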